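\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\d{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Li}[1]{\mathrm{Lie}_{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CE}{\mathcal{E}}

\begin{document}
\title{Exact Poisson pencils, central curves and $\tau$-structures without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Falqui and Lorenzoni proved that a dispersive deformation of a semisimple exact Poisson pencil of hydrodynamic type is exact if and only if its central invariants are constant. We remove the semisimplicity assumption, for pencils with holomorphic coefficients. The central invariants are replaced by curves of deformations of single degenerate Poisson brackets. We show that these curves classify the deformations of the pencil, and that exactness is equivalent to their constancy. For Frobenius manifolds with positive degrees the criterion is decided at an explicit order of the dispersive expansion; in general no finite order suffices.
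\end{abstract}

\section{Introduction}

Many integrable hierarchies of evolutionary PDEs are generated by a Poisson pencil
\begin{equation}\label{pencil}
\Pi_\la=P_2-\la P_1=\omega_2-\la\omega_1+\sum_{k\ge1}\ep^k\left(P_2^{(k)}-\la P_1^{(k)}\right)
\end{equation}
whose leading term $\omega_\la=\omega_2-\la\omega_1$ is of hydrodynamic type \cite{DN,DZ}. The pencil is \emph{exact} if it has a \emph{Liouville field}, that is, a vector field $Z$ with
\begin{equation}\label{exact}
\Li{Z}P_2=P_1,\qquad \Li{Z}P_1=0 .
\end{equation}

When $\omega_\la$ is semisimple the theory is well developed. The pencils \eqref{pencil} are classified up to Miura transformations by $n$ functions of one variable, the central invariants \cite{LZ,DLZ}, and these can be prescribed arbitrarily \cite{CPS}. Falqui and Lorenzoni \cite{FL} proved that, if $\omega_\la$ is exact, then $\Pi_\la$ is exact if and only if the central invariants are constant. In particular exactness is decided at order $\ep^2$. Their approach was extended to polynomial and homogeneous central invariants in \cite{AL} and combined with bi-Hamiltonian reduction in \cite{LPR}. Their theorem is also the starting point of the construction of $\tau$-structures by Dubrovin, Liu and Zhang \cite{DLZ18}.

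Much less is known without semisimplicity, where there are no canonical coordinates. Della Vedova, Lorenzoni and Savoldi \cite{DVLS} computed the second order deformations of a class of two-component pencils. Examples to all orders come from Novikov algebras \cite{BN,SS} and from lifts by Frobenius algebras \cite{DVLS,SZ,CMS}. As far as we know, no general criterion for exactness is available.

Here we give such a criterion. Let $g_1,g_2$ be the metrics of an exact pencil $\omega_\la$, with $\det g_1\neq0$, and let $\varphi_t$ be the flow of its Liouville field $e$. We work near an arbitrary point $q_0$. The operator $g_2g_1^{-1}$ may have any Jordan type, and the type need not be locally constant. To each of its distinct eigenvalues $\la_1,\dots,\la_m$ at $q_0$ we attach the \emph{central curve}
\[
Q_a(t)=\varphi_t^*\,\Pi_{\la_a+t},
\]
which is a curve of deformations of the fixed bracket $\omega_{\la_a}$. The main result (Theorem \ref{main}) has three parts.
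\begin{itemize}
\item $\Pi_\la$ has a Liouville field $e+O(\ep)$ if and only if its central curves are constant up to Miura transformations.
\item The central curves determine $\Pi_\la$ up to Miura transformations, and can be prescribed arbitrarily.
\item The exact deformations of the pencil correspond bijectively to the $m$-tuples of deformations of the single brackets $\omega_{\la_1},\dots,\omega_{\la_m}$.
\end{itemize}
Thus every deformation of one bracket of $\omega_\la$ belongs to an exact pencil. We also prove a pointwise form of the criterion (Theorem \ref{pointwise}) and, for Frobenius manifolds with positive degrees, a form involving finitely many conditions (Theorem \ref{frob}).

The proof does not compute any bi-Hamiltonian cohomology group. We let Miura transformations depend holomorphically on $\la$ near the eigenvalues, and then remove this dependence by a gluing argument on the Riemann sphere. Complexes depending polynomially on $\la$ were used in \cite{LZ13,CPS}, and the study of a pencil as a family over the projective line goes back to \cite{GZ}.

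Sections \ref{s2} and \ref{s3} fix the notation and the assumptions on the dispersionless limit. Central curves are introduced in Section \ref{s4}. Section \ref{s5} contains two cohomological lemmas, which are used in Section \ref{s6} to prove the main theorem. Section \ref{s7} deals with Frobenius manifolds and $\tau$-structures, and Section \ref{s8} lists what remains open.

\section{Poisson brackets depending on a parameter}\label{s2}

We use the formalism of \cite{G,LZ13} with a holomorphic parameter. Let $U\subset\C^n$ be a polydisc centred at $q_0$, and let $B$ be an open subset of the Riemann sphere, or a point. Let $\A(B)$ be the algebra of polynomials in the even variables $q^i_{(s)}$, $s\ge1$, and the odd variables $\theta_i^{(s)}$, $s\geq0$, with coefficients holomorphic on $U\times B$. The total $x$-derivative is denoted by $\d$; its kernel consists of the functions on $B$. Let $\A^j_k(B)$ be the part with $j$ odd factors and $k$ derivatives. The local $j$-vectors of degree $k$ form the space
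\[
\Lambda^j_k(B)=\A^j_k(B)/\d\A^j_{k-1}(B),\qquad \Lambda^j(B)=\bigoplus_k\Lambda^j_k(B),
\]
and $\int f$ is the class of $f$. For $j\ge1$ a $j$-vector $C$ has the canonical density $\frac1j\theta_i\,\delta C/\delta\theta_i$. By the coefficients of $C$ we mean those of this density. Analytic continuation and Liouville's theorem are applied to them.

The Schouten bracket of $P\in\Lambda^j$ with $\int f$ is $\int D_Pf$, where
\[
D_P=\sum_{s\ge0}\left(\d^s\Big(\frac{\delta P}{\delta\theta_i}\Big)\frac{\d}{\d q^i_{(s)}}+(-1)^j\,\d^s\Big(\frac{\delta P}{\delta q^i}\Big)\frac{\d}{\d\theta_i^{(s)}}\right).
\]
A skew-adjoint operator $P^{ij}$ is identified with $\frac12\int\theta_iP^{ij}\theta_j$. For a Poisson bivector $P$ we put $d_P=[P,\cdot\,]$. Then $D_P^2=0$, and $d_PX=\Li{X}P$ for any vector field $X$.

Let $\sigma\in\Lambda^2_1(B)$ be Poisson. Its operator has the form $g^{ij}\d+\Gamma^{ij}_kq^k_x$. We call $\sigma$ \emph{nondegenerate} if $\det g$ has no zeros on $U\times B$. In that case $g$ is flat and $\sigma$ is constant in flat coordinates \cite{DN}.

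A \emph{deformation} of $\sigma$ is a Poisson bivector $\sigma+\sum_{k\ge1}\ep^kQ_k$ with $Q_k\in\Lambda^2_{k+1}(B)$. Vector fields are series $X=\sum_k\ep^kX_k$ with $X_k\in\Lambda^1_k(B)$. Two deformations are \emph{equivalent} if they are related by a Miura transformation $\exp\Li{X}$ with $X=O(\ep)$.

Our theorems concern germs. All series in $\ep$ are formal, but \emph{all terms of a series are holomorphic on one and the same neighbourhood}, both in the hypotheses and in the conclusions.

\section{The dispersionless case}\label{s3}

Let $\omega_\la=\omega_2-\la\omega_1$ be a Poisson pencil of hydrodynamic type, holomorphic near $q_0$, with metrics $g_\la=g_2-\la g_1$. We make two assumptions.
\begin{description}
\item[Assumption I:] $\det g_1(q_0)\ne0$.
\item[Assumption II:] a vector field $e=e^i(q)\,\d/\d q^i$ is given, with $\Li{e}\omega_2=\omega_1$ and $\Li{e}\omega_1=0$.
\end{description}
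We write $d_\la=d_{\omega_\la}$, and denote by $\la_1,\dots,\la_m$ the distinct roots of $\det g_\la(q_0)$. By Assumption II, the flow $\varphi_t$ of $e$ satisfies
\begin{equation}\label{shift}
\varphi_t^*\,\omega_{\la+t}=\omega_\la .
\end{equation}
In particular the roots at $\varphi_t(q_0)$ are $\la_a+t$.

\begin{definition}
A deformation \eqref{pencil} of $\omega_\la$ is \emph{$e$-exact} if \eqref{exact} holds for some $Z=e+O(\ep)$. It is \emph{$e$-exact up to order $N$} if \eqref{exact} holds modulo $\ep^{N+1}$ for such a $Z$.
\end{definition}

The leading term of any Liouville field of $\Pi_\la$ satisfies Assumption II. Hence $\Pi_\la$ is exact if and only if it is $e$-exact for some choice of $e$. The possible choices are Killing fields of $g_1$, so they form a finite-dimensional affine space. In the semisimple case there is only one \cite{FL}.

\section{Central curves}\label{s4}

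We first recall the central invariants. In the operator $\Pi_\la$ set the derivatives of $q$ equal to zero, replace $\ep^k\d^{k+1}$ by $z^k$, and let $\rho(q,z,\la)$ be the determinant of the resulting matrix. A Miura transformation multiplies $\rho$ by a series $J(z)J(-z)$ with $J(0)=1$ (see, e.g., \cite{LPR}). In the semisimple case $g_1^{ij}=f^i\delta^{ij}$ and $g_2^{ij}=u^if^i\delta^{ij}$ in canonical coordinates $u^i$, and the roots of $\rho$ are
\begin{equation}\label{ci}
\la^i(q,z)=u^i+3f^i\,c_i(u^i)\,z^2+O(z^4).
\end{equation}
The $c_i$ are the central invariants. Once $\omega_\la$ is given, the number $c_i(\la)$ is read off from the $z^2$ term of $\rho(q,z,\la)$ at a point with $u^i=\la$. It is therefore an invariant of the single bracket $\Pi_\la$, near a point where its metric degenerates. This suggests keeping the whole germ of that bracket.

\begin{definition}
A \emph{curve} of deformations of $\omega_{\la_a}$ is a deformation $Q(t)$ of $\omega_{\la_a}$ which is holomorphic in $(q,t)$ near $(q_0,0)$. Two curves are \emph{equivalent} if they are related by a Miura transformation which is holomorphic in $(q,t)$ near $(q_0,0)$. A curve is \emph{constant} if it is equivalent to a curve independent of $t$. The \emph{central curves} of the pencil \eqref{pencil} are
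\[
Q_a(t)=\varphi_t^*\,\Pi_{\la_a+t},\qquad a=1,\dots,m .
\]
\end{definition}

By \eqref{shift}, the leading term of $Q_a(t)$ is indeed $\omega_{\la_a}$. Equivalent pencils have equivalent central curves.

\medskip\noindent
{\bf Frobenius algebras.} Let $A$ be a commutative Frobenius algebra with unit $e$, identified with its dual. On functions $u(x)\in A$ consider the pencil of KdV and Camassa--Holm type \cite{BN,SS,SZ}
\begin{equation}\label{AKdV}
\Pi_\la=(u-\la e)\d+\tfrac12u_x+\ep^2(b_0-\la b_1)\d^3,\qquad b_0,b_1\in A .
\end{equation}
At $u=0$ there is one central curve, $\omega_2+\ep^2(b_0-tb_1)\d^3$. If $b_1$ is nilpotent, it does not appear in $\rho$.

\medskip\noindent
{\bf A pencil with a double eigenvalue.} For $k\ge1$ and $q=(u,v)$ let
\begin{equation}\label{double}
\Pi_\la=\begin{pmatrix}0&(u-\la)\d\\ \d\circ(u-\la)&-\la\,\ep^{2k}\d^{2k+1}\end{pmatrix}.
\end{equation}
This is a Poisson pencil, because for fixed $\la$ it has constant coefficients in the variables $\log(u-\la)$ and $v$. Its leading term is exact, with $e=\d/\d u$. At the origin the central curve is $\omega_2-t\,\ep^{2k}\,\mathrm{diag}(0,\d^{2k+1})$.

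\section{Poisson cohomology in families}\label{s5}

The first lemma is the vanishing theorem of \cite{G,DMS,DZ}. We need it with a parameter and without shrinking the domain, so we include the proof, which follows \cite{LZ13}.

\begin{lemma}\label{poincare}
Let $\sigma\in\Lambda^2_1(B)$ be Poisson and nondegenerate. If $C\in\Lambda^j_k(B)$, $k\ge1$, and $d_\sigma C=0$, then $C\in d_\sigma\Lambda^{j-1}_{k-1}(B)$. For $j=0$ this means that $C=0$.
\end{lemma}

\begin{proof}
Extend the covectors $dq^\alpha$ from $q_0$ to $U$ by parallel transport for the flat metric $g$. We obtain a coframe $dv^\alpha$, holomorphic on $U\times B$, whose Gram matrix $\eta^{\alpha\beta}$ depends only on the parameter. As generators of $\A(B)$ we may take $v^\alpha_{(s)}$, $s\ge1$, and $\vartheta_\alpha^{(s)}$, $s\geq 0$, where $\vartheta_\alpha=(\d q^i/\d v^\alpha)\theta_i$. This does not require the map $q\mapsto v$ to be injective. Then
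\[
D:=D_\sigma=\sum_{s\ge0}\xi^\alpha_s\frac{\d}{\d v^\alpha_{(s)}},\qquad \xi^\alpha_s=\eta^{\alpha\beta}\vartheta_\beta^{(s+1)} .
\]
So $(\A(B),D)$ is the tensor product of three complexes: the holomorphic de Rham complex of $U$ with parameter in $B$ (where $\xi_0^\alpha=dv^\alpha$), the polynomial de Rham complex in the $v^\alpha_{(s)}$ with $s\ge1$, and the exterior algebra in the $\vartheta_\alpha$ with zero differential. By the Poincar\'e lemma it is exact in every degree $k\ge1$.

Write $C=\int f$. Then $Df=\d h$ with $h$ of degree $k$. From $\d Dh=0$ we get $Dh=0$, so $h=Dh'$. Hence $D(f-\d h')=0$, so $f-\d h'=Df'$ and $C=d_\sigma\int f'$.
\end{proof}

The second lemma is a version of the Goldman--Millson principle \cite{GM}. Here $\sigma$ may be degenerate.

\begin{lemma}\label{reduction}
Let $\sigma\in\Lambda^2_1(B)$ be Poisson. Let $\CS^j\subset\Lambda^j(B)$, $j=1,2,3$, be graded subspaces such that $\sigma\in\CS^2$ and $[\CS^i,\CS^j]\subset\CS^{i+j-1}$ for $i,j\le2$. Assume that, for $j=1,2$ and $k\ge1$,
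\begin{equation}\label{div}
C\in\Lambda^j_k(B),\quad d_\sigma C\in\CS^{j+1}\quad\Longrightarrow\quad C\in\CS^j+d_\sigma\Lambda^{j-1}_{k-1}(B).
\end{equation}
Call a series in $\ep$ \emph{reduced} if all its terms belong to $\CS$. Then:
\begin{itemize}
\item[(a)] every deformation of $\sigma$ is equivalent to a reduced one;
\item[(b)] two equivalent reduced deformations are related by $\exp\Li{X}$ with $X$ reduced;
\item[(c)] if $Q$ is a reduced deformation and $Z$ is a vector field such that $Z_0$ and $\Li{Z}Q$ are reduced, then $\Li{Z}Q=\Li{Z'}Q$ for a reduced $Z'$ with $Z'_0=Z_0$.
\end{itemize}
The same statements hold modulo any power of $\ep$.
\end{lemma}

\begin{proof}
Each part is an induction on $N\ge1$. The $N$-th step changes only terms of order at least $N$, so the process converges in the sense of formal series.

(a) Suppose that $Q_k\in\CS^2$ for $k<N$. The Jacobi identity gives
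\[
d_\sigma Q_N=-\tfrac12\sum_{k=1}^{N-1}[Q_k,Q_{N-k}]\in\CS^3 .
\]
By \eqref{div}, $Q_N=Q'+d_\sigma Y$ with $Q'\in\CS^2$. The transformation $\exp(-\ep^N\Li{Y})$ replaces $Q_N$ by $Q'$.

(b) Suppose that $\tilde Q=GQ$, where $G=\exp\Li{X}$ and $X=O(\ep^N)$. Then $d_\sigma X_N=\tilde Q_N-Q_N\in\CS^2$, so $X_N=X'+d_\sigma H$ with $X'\in\CS^1$. The Hamiltonian field $Y=\ep^Nd_QH$ preserves $Q$. Therefore
\[
G'=G\circ\exp(-\Li{Y})\circ\exp(-\ep^N\Li{X'})
\]
maps the reduced deformation $\exp(\ep^N\Li{X'})Q$ to $\tilde Q$. By the Campbell--Hausdorff formula, $G'$ is generated by a field of order $\ep^{N+1}$, and we can iterate. The product of the factors $\exp(\ep^N\Li{X'})$ is the required transformation.

(c) Suppose that $Z_k\in\CS^1$ for $k<N$. The term of order $N$ in $\Li{Z}Q$ shows that $d_\sigma Z_N\in\CS^2$. So $Z_N-d_\sigma H\in\CS^1$ for some $H$. Replace $Z$ by $Z-\ep^Nd_QH$, which does not change $\Li{Z}Q$.
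\end{proof}

\section{Constant central curves and exactness}\label{s6}

\begin{theorem}\label{main}
Let $\omega_\la$ satisfy Assumptions I and II, and consider germs at $q_0$ of its deformations \eqref{pencil}.
\begin{itemize}
\item[(i)] $\Pi_\la$ is $e$-exact if and only if its central curves are constant. The same holds modulo any power of $\ep$.
\item[(ii)] Two pencils are equivalent if and only if their central curves are equivalent. Any $m$ curves of deformations of $\omega_{\la_1},\dots,\omega_{\la_m}$ are equivalent to the central curves of some pencil.
\item[(iii)] The map $\Pi_\la\mapsto(\Pi_{\la_1},\dots,\Pi_{\la_m})$ is a bijection from the classes of $e$-exact deformations of $\omega_\la$ to the $m$-tuples of classes of deformations of the brackets $\omega_{\la_1},\dots,\omega_{\la_m}$.
\end{itemize}
\end{theorem}

We need two more lemmas. The first shows that a constant curve gives a Liouville field which depends on $\la$ and is defined only near one eigenvalue.

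\begin{lemma}\label{KS}
The curve $Q_a$ is constant if and only if there is a vector field $Z(\la)=e+O(\ep)$, holomorphic near $(q_0,\la_a)$, such that
\begin{equation}\label{Zla}
\Li{Z(\la)}\Pi_\la=P_1 .
\end{equation}
The same holds modulo any power of $\ep$.
\end{lemma}

\begin{proof}
For $G(t)=\exp\Li{X(t)}$ with $X=O(\ep)$ we have $(\d_tG)G^{-1}=\Li{Y}$, where
\[
Y=\sum_{k\ge0}\frac{1}{(k+1)!}\,\mathrm{ad}_X^k(\d_tX).
\]
Every $Y(t)=O(\ep)$ arises in this way: at order $N$ the equation expresses $\d_tX_N$ through $Y_N$ and lower terms, and is solved by integration on the same disc. Since $\d_t(G^{-1}Q_a)=G^{-1}(\d_tQ_a-\Li{Y}Q_a)$, the curve is constant if and only if $\d_tQ_a=\Li{Y}Q_a$ for some $Y=O(\ep)$.

Put $\la=\la_a+t$ and $Y(t)=\varphi_t^*(e-Z(\la))$. As $\d_tQ_a=\varphi_t^*(\Li{e}\Pi_\la-P_1)$, we obtain
\[
\d_tQ_a-\Li{Y}Q_a=\varphi_t^*\left(\Li{Z(\la)}\Pi_\la-P_1\right).\qedhere
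\]
\end{proof}

The second lemma removes the dependence on $\la$. Choose $r>0$ so that the discs $|\la-\la_a|<2r$ are disjoint, and set
\[
\Omega=\bigcup_a\{|\la-\la_a|<2r\},\qquad \Omega'=(\C\cup\{\infty\})\setminus\bigcup_a\{|\la-\la_a|\le r\}.
\]
Then choose $U$ so small that, for all $q\in U$, we have $\det g_1(q)\ne0$ and $\det g_\la(q)$ has no root in $\Omega'$. Both $r$ and $U$ can be taken arbitrarily small. So we may assume that any finite collection of germs at the points $(q_0,\la_a)$ is defined on the corresponding components of $U\times\Omega$.

An element of $\Lambda^j(\Omega)$ is called \emph{polynomial} if it is given by one and the same polynomial in $\la$ on all the discs.

\begin{lemma}\label{division}
Let $j,k\ge1$ and $C\in\Lambda^j_k(\Omega)$. If $d_\la C$ is polynomial of degree at most $j$, then
\[
C=C'+d_\la Y,
\]
where $Y\in\Lambda^{j-1}_{k-1}(\Omega)$ and $C'$ is polynomial of degree at most $j-1$.
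\end{lemma}

\begin{proof}
The polynomial $S=d_\la C$ is defined for all $\la$, and $d_\la S=0$ identically. Put $\ell=\la-\la_1$. The Poisson bivector $\sigma=\omega_\la/\ell$ is holomorphic and nondegenerate over $\Omega'$, including the point at infinity, where it equals $-\omega_1$. The multivector $S/\ell^j$ is holomorphic over $\Omega'$ and $d_\sigma$-closed. By Lemma \ref{poincare}, $S/\ell^j=d_\sigma W$ with $W\in\Lambda^j_k(\Omega')$. Thus $C_\infty=\ell^{j-1}W$ satisfies
\[
d_\la C_\infty=S,\qquad C_\infty=O(\la^{j-1})\quad\text{as }\la\to\infty .
\]

The set $\Omega\cap\Omega'$ is a union of $m$ annuli. Over it $\omega_\la$ is nondegenerate and $C-C_\infty$ is $d_\la$-closed. By Lemma \ref{poincare} again, $C-C_\infty=d_\la V$ with $V\in\Lambda^{j-1}_{k-1}(\Omega\cap\Omega')$.

Expand a density of $V$ in a Laurent series on each annulus, and let $V_-$ be the sum of the $m$ principal parts. Then $V_-$ is holomorphic over $\Omega'$ and vanishes at infinity, while $Y=V-V_-$ extends holomorphically over $\Omega$. On the annuli
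\[
C-d_\la Y=C_\infty+d_\la V_- .
\]
The two sides therefore define a multivector $C'$ which is entire in $\la$. Since $d_\la$ is linear in $\la$, the term $d_\la V_-$ is bounded at infinity. Hence $C'=O(\la^{j-1})$, and Liouville's theorem gives the claim.
\end{proof}

\begin{proof}[Proof of the main theorem]
Take $B=\Omega$ and $\sigma=\omega_\la$, and let $\CS^j$ consist of the polynomial $j$-vectors of degree at most $j-1$ in $\la$. These spaces satisfy the bracket condition of Lemma \ref{reduction}, and Lemma \ref{division} is condition \eqref{div}. The reduced vector fields are those independent of $\la$. The reduced deformations are linear in $\la$ and Poisson for $\la\in\Omega$, hence for all $\la$. So they are precisely the pencils \eqref{pencil}.

(i) For $Z$ independent of $\la$, equation \eqref{Zla} is the same as \eqref{exact}. By Lemma \ref{KS}, an $e$-exact pencil thus has constant central curves. Conversely, let the curves be constant. The $m$ fields given by Lemma \ref{KS} form a vector field $Z(\la)$ over $\Omega$. Its leading term $e$ is reduced, and so is $\Li{Z(\la)}\Pi_\la=P_1$. Lemma \ref{reduction}(c) gives a solution of \eqref{Zla} which is independent of $\la$ and has leading term $e$.

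(ii) Given curves $Q_a$, the formula
\[
Q(\la)=\varphi_{\la_a-\la}^*\,Q_a(\la-\la_a),\qquad |\la-\la_a|<2r,
\]
defines a deformation of $\omega_\la$ over $\Omega$. Up to shrinking $r$ and $U$, equivalence of the $m$ curves is the same as equivalence over $\Omega$. The two assertions are now parts (b) and (a) of Lemma \ref{reduction}.

(iii) A constant curve $Q(t)$ is equivalent to the $t$-independent curve $Q(0)$. Two $t$-independent curves are equivalent if and only if the two brackets are, as one sees by setting $t=0$. So (iii) follows from (i) and (ii).
\end{proof}

\subsection{A pointwise criterion}

Constancy of a curve requires transformations that are holomorphic in $t$. The next result assumes no regularity in $t$ at all. It is analogous to the Fischer--Grauert theorem on families of isomorphic compact complex manifolds \cite{FG}.

\begin{theorem}\label{pointwise}
Fix $N$. Suppose that, for each $a$ and each $t$ in a small disc $T$ centred at $0$, the germs of $Q_a(t)$ and $Q_a(0)$ at $q_0$ are equivalent modulo $\ep^{N+1}$. Then $\Pi_\la$ is $e$-exact up to order $N$ at $\varphi_t(q_0)$ for all $t$ in an open dense subset of $T$. If the $Q_a(t)$ are polynomial in $t$ modulo $\ep^{N+1}$, this holds at $q_0$ itself.
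\end{theorem}

The last hypothesis is satisfied when $e=\d/\d q^1$ and the coefficients of $\Pi_\la$ are polynomial in $q^1$.

\begin{proof}
Fix $a$ and put $R=Q_a(0)$. We claim that, for $k\le N+1$, every disc in $T$ contains a smaller disc over which $Q_a$ is holomorphically equivalent to $R$ modulo $\ep^k$, near $q_0$. This is clear for $k=1$. For the inductive step we may assume that $Q_a(t)=R+\ep^k\gamma(t)$ modulo $\ep^{k+1}$ over a disc $T'$, with $\gamma$ holomorphic and $k\le N$.

For $X=\sum_{l=1}^k\ep^lX_l$ we have $\exp(\Li{X})R-R=(1+\frac12\Li{X}+\cdots)\Li{X}R$, and the operator in brackets is $1+O(\ep)$. So $\exp(\Li{X})R=Q_a(t)$ modulo $\ep^{k+1}$ is equivalent to the linear equation
\begin{equation}\label{linear}
L(X)=\ep^k\gamma(t),\qquad L(X):=\Li{X}R \bmod \ep^{k+1}.
\end{equation}
By hypothesis it has a solution germ for each $t\in T'$.

For large integers $s$, let $\mathcal H_s$ be the Hilbert space of those $X$ whose finitely many coefficients are holomorphic and square integrable on the polydisc of radius $1/s$ about $q_0$. Evaluating a coefficient of $L(X)$ at a point of this polydisc defines a continuous functional on $\mathcal H_s$. Let $\Phi$ be the set of these functionals. Their common kernel is $\ker L$, so their representing vectors span a dense subspace of $(\ker L)^\perp$.

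Let $T_s$ be the set of $t\in T'$ for which \eqref{linear} has a solution in $\mathcal H_s$ of norm at most $s$. The sets $T_s$ cover $T'$, and they are closed because balls are weakly compact. By Baire's theorem some $T_s$ contains a disc. For $t$ in this disc let $X(t)$ be the unique solution in $(\ker L)^\perp$. Then $\|X(t)\|\le s$, and by \eqref{linear} the function $\phi(X(t))$ is holomorphic for every $\phi\in\Phi$. By density and boundedness, the same is true for every continuous functional $\phi$. Thus $X(t)$ is holomorphic, and the claim follows.

Consequently there is an open dense set of $t_0\in T$ near which all the $Q_a$ are constant modulo $\ep^{N+1}$. The central curves at $\varphi_{t_0}(q_0)$ are $\varphi_{-t_0}^*Q_a(t_0+t)$, so Theorem \ref{main}(i) applies at that point.

In the polynomial case $\gamma(t)$ is a polynomial with values in the image of $L$ on germs. Its coefficients then lie in this image, and $X(t)$ can be taken polynomial. The transformed curve is again polynomial modulo $\ep^{N+1}$, so the induction runs without shrinking $T$.
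\end{proof}

\subsection{Comparison with the semisimple case}

Let $\omega_\la$ be semisimple, so that $\la_i=u^i(q_0)$, $e=\sum_i\d/\d u^i$ and $e(f^i)=0$ \cite{FL}. If $Q_i$ is constant, then $\rho(\varphi_t(q),z,\la_i+t)$ is independent of $t$ up to an invertible factor. Hence $\la^i(\varphi_t(q),z)=\la^i(q,z)+t$, and $c_i$ is constant by \eqref{ci}.

Conversely, suppose that all the $c_i$ are constant. By Theorem \ref{main}(iii) there is an exact pencil $\Pi'_\la$ such that $\Pi'_{\la_i}$ is equivalent to $\Pi_{\la_i}$ for each $i$. Its central invariants are constant, and at $\la_i$ they take the values $c_i$. Semisimple pencils with the same leading term and central invariants are equivalent \cite{LZ,DLZ}, so $\Pi_\la$ is exact. This recovers the theorem of \cite{FL} for holomorphic pencils.

In general, neither $\rho$ nor any finite order in $\ep$ decides exactness.

\begin{proposition}\label{sharp}
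The pencils \eqref{double} all have the same leading term, and their determinant $\rho=-(u-\la)^2$ equals that of the undeformed pencil. The $k$-th one is $e$-exact up to order $2k-1$, but has no Liouville field near the origin.
\end{proposition}

\begin{proof}
Only the last assertion needs proof. Here $P_2=\omega_2$ and $P_1^{22}=\ep^{2k}\d^{2k+1}$. For any $Z$,
\[
\Li{Z}\omega_2=Z(\omega_2)-Z_*\circ\omega_2-\omega_2\circ Z_*^\dagger,
\]
where $Z_*$ is the Fr\'echet derivative of $Z$, and in the first term $Z$ acts on the coefficients. The $(2,2)$ entry of the first term is zero. The other two terms vanish when $u$ and all its derivatives are set to zero. Hence $\Li{Z}P_2\ne P_1$.
\end{proof}

\section{Frobenius manifolds}\label{s7}

Consider a Frobenius manifold \cite{D,DZ}, not necessarily semisimple, with flat coordinates $v^\alpha$, metric $\eta$, structure constants $c^{\alpha\beta}_\gamma$ and unit $e=\d/\d v^1$. Let its Euler field be $E=\sum_\alpha(\nu_\alpha v^\alpha+r^\alpha)\,\d/\d v^\alpha$, with $\nu_1=1$ and $\Li{E}\eta=(2-\kappa)\eta$. Put $\mu_\alpha=1-\nu_\alpha-\kappa/2$. The associated pencil satisfies Assumptions I and II. It is given by $\omega_1=\eta^{\alpha\beta}\d$ and $\omega_2=g^{\alpha\beta}\d+\Gamma^{\alpha\beta}_\gamma v^\gamma_x$, where
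\[
g^{\alpha\beta}=E^\gamma c^{\alpha\beta}_\gamma,\qquad \Gamma^{\alpha\beta}_\gamma=\left(\tfrac12-\mu_\beta\right)c^{\alpha\beta}_\gamma .
\]

\subsection{Positive degrees}

Suppose that $r^\alpha=0$ and $\nu_\alpha>0$ for all $\alpha$, and that the structure is holomorphic at $q_0=0$. Examples are Frobenius algebras, orbit spaces of Coxeter groups, and the lifts of the latter by Frobenius algebras \cite{SZ,CMS}, which may be nowhere semisimple.

Since $g(0)=0$, there is one central curve $Q(t)$, a curve of deformations of $\omega_2$. If $\eta_{1\beta}\ne0$ then $\nu_\beta=1-\kappa$, so $\kappa<1$. Set
\[
\Delta_\alpha=\frac{2\nu_\alpha}{1-\kappa},\qquad \Delta=\max_\alpha\Delta_\alpha,\qquad K=\lfloor2\Delta\rfloor-2 .
\]

\begin{theorem}\label{frob}
For a deformation $\Pi_\la$ at the origin, the following are equivalent:
\begin{itemize}
\item[(1)] $\Pi_\la$ is $e$-exact;
\item[(2)] $\Pi_\la$ is $e$-exact up to order $K$;
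\item[(3)] for each small $t$, the germs $Q(t)$ and $Q(0)$ are equivalent.
\end{itemize}
\end{theorem}

Give $v^\alpha_{(s)}$ the \emph{weight} $\Delta_\alpha+s$, and $\theta_\alpha^{(s)}$ the weight $1-\Delta_\alpha+s$. Then $\d$ raises weights by one, so weights are defined on multivectors. The Schouten bracket of elements of weights $w$ and $w'$ has weight $w+w'-1$, and $\omega_2$ has weight $1$. Taylor expansion on $U$ splits $\Lambda^j(B)$ into the part $\CS^j$ of weight at most $1$ and the part of weight greater than $1$.

The following lemma adapts the energy operator argument of Bakalov, De Sole and Kac \cite[Theorem 3.26]{BDK}.

\begin{lemma}\label{energy}
These spaces $\CS^j$ satisfy the hypotheses of Lemma \ref{reduction} for $\sigma=\omega_2$.
\end{lemma}

\begin{proof}
Only \eqref{div} remains to be checked. Let $D=D_{\omega_2}$. We have $\d g^{\alpha\beta}/\d v^\gamma=\Gamma^{\alpha\beta}_\gamma+\Gamma^{\beta\alpha}_\gamma$, and $\d\Gamma^{\alpha\beta}_\gamma/\d v^\delta$ is symmetric in $\gamma,\delta$. Therefore
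\[
Dv^\alpha=g^{\alpha\beta}\theta_\beta^{(1)}+\Gamma^{\alpha\beta}_\gamma v^\gamma_x\theta_\beta,\qquad D\theta_\gamma=\Gamma^{\beta\alpha}_\gamma\theta_\alpha\theta^{(1)}_\beta .
\]
The constants $y_\beta=2\eta_{1\beta}/(1-\kappa)$ satisfy
\[
g^{\alpha\beta}y_\beta=\Delta_\alpha v^\alpha,\qquad \Gamma^{\alpha\beta}_\gamma y_\beta=\delta^\alpha_\gamma,\qquad \Gamma^{\beta\alpha}_\gamma y_\beta=(\Delta_\alpha-1)\delta^\alpha_\gamma,
\]
with no sum over $\alpha$. Put $\iota_s=y_\beta\,\d/\d\theta_\beta^{(s)}$ for $s=0,1$, so that $[\iota_0,\d]=0$ and $[\iota_1,\d]=\iota_0$. Let $\CE$ be the derivation which multiplies each monomial by its weight. Then
\[
D\iota_0+\iota_0D=\d,\qquad D\iota_1+\iota_1D=\CE .
\]
Indeed, these identities between derivations hold on $v^\alpha$ and $\theta_\alpha$ by the formulas above, and their two sides have the same commutator with $\d$. Moreover $\iota_0\CE=(\CE-1)\iota_0$, because $\Delta_\beta=2$ whenever $y_\beta\neq0$.

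Let $\int f$ be a cocycle, so that $Df=\d h$ and $Dh=0$. Then
\[
\CE f=D\iota_1f+\d\iota_1h+\iota_0h,\qquad (\CE-1)\iota_0h=\iota_0D\iota_1h=\d\iota_1h-D\iota_0\iota_1h .
\]
Since $\CE$ preserves the images of $D$ and $\d$, the operator $\CE(\CE-1)$ sends cocycles to coboundaries.

The weights occurring in $\Lambda^j_k$ have no finite accumulation point. So dividing each monomial of weight $w>1$ by $w(w-1)$ preserves convergence on $U\times B$. This inverts $\CE(\CE-1)$ on the part of weight greater than $1$, and the inverse commutes with $d_{\omega_2}$. Hence this part is acyclic. If $d_{\omega_2}C\in\CS^{j+1}$, the component of $C$ of weight greater than $1$ is closed, and therefore exact. This is \eqref{div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frob}]
A bivector term of order $\ep^k$ has weight at least $k+1+2(1-\Delta)$. So reduced deformations have no terms beyond $\ep^K$. Since all $\Delta_\alpha$ are positive, the spaces $\CS^1$ and $\CS^2$ without parameter are finite-dimensional. Thus the reduced deformations of $\omega_2$ form an affine variety $\mathcal V$, and the reduced Miura transformations form a unipotent algebraic group $\mathcal G$ acting on it. By Lemma \ref{reduction}(a) we may replace $Q(t)$ by an equivalent holomorphic curve in $\mathcal V$.

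Clearly (1) implies (2). Assume (2). By Theorem \ref{main}(i) and Lemma \ref{reduction}(b), for each small $t$ there is $G\in\mathcal G$ with $Q(t)=GQ(0)$ modulo $\ep^{K+1}$. Neither side has higher terms, so they are equal, and (3) holds.

Assume (3). By Lemma \ref{reduction}(b) the curve lies in the orbit $\mathcal G\,Q(0)$. An orbit of an algebraic group is a smooth locally closed subvariety, and the orbit map is a submersion onto it. A local holomorphic section of this map gives $Q(t)=G(t)Q(0)$ with $G(t)$ holomorphic. So the curve is constant, and Theorem \ref{main}(i) gives (1).
\end{proof}

For Frobenius algebras the classification becomes explicit.

\begin{corollary}\label{algebra}
Let $A$ be any commutative Frobenius algebra with unit $e$. The deformations at $u=0$ of the pencil $(u-\la e)\d+\frac12u_x$ are classified by one arbitrary holomorphic germ $c:(\C,0)\to A$. The central curve is equivalent to
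\[
u\d+\tfrac12u_x+\ep^2c(t)\d^3,
\]
and the pencil is $e$-exact if and only if $c$ is constant.
\end{corollary}

\begin{proof}
Here $\kappa=0$ and all $\Delta_\alpha=2$. The vector densities of positive degree and weight at most $1$ are spanned by $\theta_\alpha^{(1)}$ and $\theta_\alpha^{(2)}$. These are total derivatives, so $\mathcal G$ is trivial.

A reduced deformation has the form $\omega_2+\ep\beta_2\d^2+\ep^2\beta_3\d^3$, with constant bilinear forms $\beta_2,\beta_3$ on $A$. It is Poisson if and only if both terms are cocycles for the Lie bracket $ab_x-a_xb$ of $A$-valued functions (cf.\ \cite{BN,SS}). On Fourier modes with $k_1+k_2+k_3=0$ the condition reads
\[
\sum_{\rm cyclic}(k_2-k_1)\,k_3^s\,\beta_s(a_1a_2,a_3)=0 .
\]
Taking $(k_1,k_2,k_3)=(1,-1,0)$ gives $\beta_s(a_2a_3,a_1)=(-1)^{s+1}\beta_s(a_3a_1,a_2)$. For $s=2$, three applications of this identity give $\beta_2=0$. For $s=3$, taking $a_2=e$ gives $\beta_3(a,b)=\eta(c,ab)$ for some $c\in A$. Every such form is a cocycle, because $\sum_{\rm cyclic}(k_2-k_1)k_3^3$ is divisible by $k_1+k_2+k_3$.

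Thus $\mathcal V=A$. By Lemma \ref{reduction}, the classes of curves are the germs $c(t)$, and Theorem \ref{main} applies.
\end{proof}

In particular \eqref{AKdV} is $e$-exact at the origin if and only if $b_1=0$.

\subsection{$\tau$-structures}

We return to an arbitrary point of an arbitrary Frobenius manifold. The principal hierarchy \cite{DZ} has Hamiltonians $H_{\alpha,k}$, $k\ge-1$, with $H_{\alpha,-1}=\int\eta_{\alpha\beta}v^\beta$. For $k\ge0$ they satisfy
\begin{gather}
d_2H_{\alpha,k-1}=\left(k+\tfrac12+\mu_\alpha\right)d_1H_{\alpha,k}+\sum_{j=1}^k(R_j)^\beta_\alpha\,d_1H_{\beta,k-j},\label{rec}\\
\Li{e}H_{\alpha,k}=H_{\alpha,k-1},\label{string}
\end{gather}
where $d_a=d_{\omega_a}$ and the $R_j$ are constant matrices. The passage from exactness to $\tau$-symmetry is known \cite{DZ,FL,DLZ18}. Combined with Theorem \ref{main}, it gives the following statement, which needs no semisimplicity.

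\begin{corollary}
Suppose that $k+\frac12+\mu_\alpha\ne0$ for all $\alpha$ and all integers $k\ge0$. Then every deformation with constant central curves defines a bi-Hamiltonian deformation of the principal hierarchy, with Hamiltonian densities satisfying
\[
\frac{\d h_{\alpha,k-1}}{\d t^{\beta,l}}=\frac{\d h_{\beta,l-1}}{\d t^{\alpha,k}},\qquad k,l\ge0.
\]
In particular, any $m$ deformations of the brackets $\omega_{\la_1},\dots,\omega_{\la_m}$ define such a hierarchy.
\end{corollary}

\begin{proof}
By Theorem \ref{main} there is a Liouville field $Z=e+O(\ep)$. By Lemma \ref{poincare} we may assume that $P_1=\omega_1$. As in \cite{FL}, we may also assume that $Z=e$. Indeed, the first correction to $e$ has the form $\ep^Nd_1H$, and it is removed by the transformation generated by $\ep^Nd_1\tilde H$, where $\Li{e}\tilde H=H$.

Now put $d_2=d_{P_2}$, keep $H_{\alpha,-1}$, and solve \eqref{rec} for deformed Hamiltonians by induction on $k$. By the previous steps, $d_1H_{\alpha,k-1}$ lies in the image of $d_2$. So the left-hand side of \eqref{rec} is $d_1$-closed, and Lemma \ref{poincare} provides the terms of positive order of $H_{\alpha,k}$.

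The Hamiltonians commute by the Lenard--Magri argument. If those of level below $k$ commute with all the others for $P_1$, then by \eqref{rec} they do so for $P_2$. By \eqref{rec} again, those of level $k$ then do so for $P_1$.

Next apply $\Li{e}$ to \eqref{rec}, and use \eqref{rec} and \eqref{string} at lower levels. This gives $d_1(\Li{e}H_{\alpha,k}-H_{\alpha,k-1})=0$. The functional in brackets vanishes at $\ep=0$, so it is zero by Lemma \ref{poincare}. Thus \eqref{string} still holds, and $h_{\alpha,k-1}=\delta H_{\alpha,k}/\delta v^1$ is a density of $H_{\alpha,k-1}$.

Finally, the flow of $H_{\alpha,k}$ satisfies $\d(\eta_{1\gamma}v^\gamma)/\d t^{\alpha,k}=(h_{\alpha,k-1})_x$. Since the flows commute, the two sides of the asserted identity have the same $x$-derivative. They contain no terms of degree zero, so they coincide.
\end{proof}

\section{Conclusions and outlook}\label{s8}

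A deformation of an exact pencil of hydrodynamic type amounts to one curve of deformations of a single bracket for each eigenvalue. The Liouville field survives the deformation precisely when these curves are constant. In the semisimple case a point of such a curve is determined by one number, the value of a central invariant. For a Frobenius algebra it is determined by an element of the algebra.

Three questions remain. First, we have not computed the deformations of a general degenerate bracket $\omega_{\la_a}$; Proposition \ref{sharp} shows that they can begin at arbitrarily high order. Second, Theorem \ref{pointwise} gives exactness only to each finite order and, outside the polynomial case, only at generic points. We do not know how far beyond Theorem \ref{frob} pointwise equivalence implies full exactness. Third, Lemma \ref{division} uses complex analysis, and we do not know whether Theorem \ref{main} has an analogue for non-semisimple pencils with merely smooth coefficients.

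\end{document}
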